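\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\newtheorem{claim}{Claim}
\newtheorem{case}{Case}

\begin{document}

\title{A short proof of the Dirac-type theorem\\ for Hamilton-generated graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph is Hamilton-generated if its Hamilton cycles span its cycle space over $\mathbb{F}_2$. Answering a question of Heinig (European J. Combin., 2014), Hou and Yin (arXiv:2503.15950) showed that this holds for all Hamilton-connected graphs of sufficiently large odd order $n$ and minimum degree at least $(n-1)/2$. We give a short, self-contained proof of their theorem, valid for every odd $n>10^5$. Like the original, it uses the parity-switchers of Christoph, Nenadov and Petrova. It differs in that one lemma on extending linear forests and one lemma on edge weights serve the non-extremal case and both extremal cases, leaving only a few linear equations to solve.
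\end{abstract}

\section{Introduction}

Let $G$ be a graph on $n$ vertices, and regard its edge sets as vectors over $\mathbb{F}_2$. The cycles of $G$ span the \emph{cycle space} $\mathcal{C}(G)$, and those of length $k$ span a subspace $\mathcal{C}_k(G)$. The graph is \emph{Hamilton-generated} when $\mathcal{C}_n(G)=\mathcal{C}(G)$. It is \emph{Hamilton-connected} when any two of its vertices are the ends of a spanning path.

The problem of generating $\mathcal{C}(G)$ by long cycles goes back to a conjecture of Bondy (see Hartman~\cite{Hartman}). Generation by Hamilton cycles has been studied for Cayley graphs~\cite{ALW}, for random graphs~\cite{CNP,ZSC}, and under strengthenings of classical Hamiltonicity criteria~\cite{HK}. Since a sum of even cycles has even size, a non-bipartite Hamilton-generated graph has odd order. For large odd $n$, Heinig~\cite{Heinig} proved that minimum degree $(1/2+o(1))n$ suffices, and asked about the threshold in Dirac's theorem~\cite{Dirac}.

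\begin{prob}[Heinig~\cite{Heinig}]\label{prob:Heinig}
Is every graph of sufficiently large odd order $n$ and minimum degree greater than $n/2$ Hamilton-generated?
\end{prob}

Christoph, Nenadov and Petrova~\cite{CNP} introduced parity-switchers and came within an additive constant of this bound. Hou and Yin~\cite{HY} then settled the problem by proving the following theorem, with an unspecified constant in place of $10^5$. The purpose of this paper is to give a short proof of it.

\begin{restatable}{thm}{Main}\label{thm:main}
Let $n>10^5$ be odd, and let $G$ be a Hamilton-connected graph on $n$ vertices with $\delta(G)\ge (n-1)/2$. Then $\mathcal{C}_n(G)=\mathcal{C}(G)$.
\end{restatable}

The examples in \cite[Construction~A]{HY} show that the degree bound cannot be lowered and that Hamilton-connectedness cannot be weakened to Hamiltonicity. By a theorem of Ore~\cite{Ore}, an $n$-vertex graph of minimum degree greater than $n/2$ is Hamilton-connected, so the answer to Problem~\ref{prob:Heinig} follows.

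\begin{cor}\label{cor:Dirac}
Every graph of odd order $n>10^5$ and minimum degree greater than $n/2$ is Hamilton-generated.
\end{cor}

We keep two ideas from earlier work. One is the parity-switcher of~\cite{CNP}. The other is the division into a non-extremal case, graphs close to two cliques, and graphs close to containing a spanning complete bipartite graph. This division appears in Krivelevich, Lee and Sudakov~\cite{KLS}; it was proposed for the present problem in~\cite{CNP} and carried out in~\cite{HY}.

Two changes make the proof short. First, the arguments of \cite{CNP,HY} take a largest edge set $R$ that is not a cut and meets every Hamilton cycle evenly, and then study the structure of $R$ in order to find a switcher. In~\cite{HY} this is done separately in each case and takes up most of the paper. We make no extremal choice and need no structural information about $R$. Instead, switchers show that even cycles of length at most $8$ impose parity conditions, and paths of length $3$ in the host graph then describe all solutions of these conditions at once (Lemma~\ref{lem:constant}). Second, we separate the three cases with an additive constant of slack, rather than $\varepsilon n$. There are then only boundedly many atypical vertices, and a single extension lemma (Lemma~\ref{lem:extend}) covers them together with all other vertices, in all three cases.

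Apart from linear algebra, the only result quoted in the proof is K\H{o}nig's theorem that a largest matching and a smallest vertex cover of a bipartite graph have the same size.

\section{Tools and Lemmas}

For a graph $F$, we write $e_F(X)$ for the number of its edges inside a vertex set $X$. For disjoint $X$ and $Y$, the bipartite subgraph of $G$ between them is $G[X,Y]$. A \emph{linear forest} is a union of vertex-disjoint paths. We identify it with its edge set, so isolated vertices are discarded.

A \emph{null weighting} of $G$ is a map $w:E(G)\to\mathbb{F}_2$ under which every Hamilton cycle has weight $0$, where the weight of a subgraph is the sum of the weights of its edges. To \emph{switch} at a vertex is to add $1$ to the weight of every edge at that vertex. This changes the weight of no cycle, and it changes the weight of a nontrivial path exactly when the vertex is one of its ends. If a cycle lies outside $\mathcal{C}_n(G)$, then by linear algebra some null weighting gives it weight $1$. Hence \emph{$G$ is Hamilton-generated if every null weighting can be switched to zero.} We keep the name $w$ after switching.

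The following definition lets us handle bipartite and non-bipartite graphs together.

\begin{defi}
We consider graphs $H$ with \emph{sides} $X,Y$, where either $X=Y=V(H)$ (the \emph{plain} case) or $(X,Y)$ is a bipartition of $H$ (the \emph{bipartite} case). Such a graph is \emph{$s$-joined} if any two sets $A\subseteq X$ and $B\subseteq Y$ of size at least $s$, disjoint or not, are joined by an edge. It is a \emph{$k$-base} if, for some positive integers $m\ge\max\{|X|,|Y|\}$ and $s\le m/2$, it is $s$-joined and
\[
\delta(H)\ge \frac{m+s}{3}+5k.
\]
\end{defi}

Note that a $k$-base has minimum degree at least $s+5k$. This provides short connecting paths.

\begin{lem}\label{lem:link}
Let $H$ be a $k$-base, let $U$ be a set of fewer than $5k$ vertices, and let $u,v\in U$ be distinct. Then $H$ has a $u$-$v$-path of length $3$ or $4$ with no inner vertex in $U$. If $u\in X$ and $v\in Y$, it has one of length $3$.
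\end{lem}

\begin{proof}
If $u\in X$ and $v\in Y$, use an edge between $N(u)\setminus U$ and $N(v)\setminus U$. This works even when $|U|=5k$. If $u$ and $v$ are on the same side in the bipartite case, first step from $u$ to a neighbor outside $U$, and add that neighbor to $U$.
\end{proof}

The next lemma is in the spirit of the Hamiltonicity criteria of Nash-Williams~\cite{NW} and of McDiarmid and Yolov~\cite{MY}. Its proof combines standard exchanges from \cite{CE,Dirac,MY}.

\begin{lem}\label{lem:ham}
Let $m$ and $s\le m/2$ be positive integers, and let $H$ be $s$-joined with $|X|=|Y|\le m$ and $\delta(H)>(m+s)/3$. Then for any $A\subseteq X$ and $B\subseteq Y$ of size at least $s$, there is a Hamilton path of $H$ from $A$ to $B$.
\end{lem}

\begin{proof}
We begin with an observation about any cycle $C$ in an $s$-joined graph.
\begin{itemize}
\item[$(*)$] If $A\subseteq X\cap V(C)$ and $B\subseteq Y\cap V(C)$ have size at least $s$, then some path from $A$ to $B$ has vertex set $V(C)$.
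\end{itemize}
Indeed, orient $C$ and write $v^+$ for the successor of $v$. There is an edge $a^+b^+$ with $a\in A$ and $b\in B$. Follow $C$ backwards from $a$ to $b^+$, cross to $a^+$, and follow $C$ forwards to $b$.

By $(*)$ it suffices to show that $H$ is Hamiltonian. Suppose not, and add edges between $X$ and $Y$ for as long as no Hamilton cycle appears. The hypotheses still hold, and there is now a Hamilton path $v_1\cdots v_N$ with $v_1\in X$ and $v_N\in Y$. Put $\delta=\delta(H)$ and
\[
I=\{i: v_1v_{i+1}\in E(H)\},\qquad J=\{j: v_jv_N\in E(H)\}.
\]
Both sets have size at least $\delta>s$, and both index vertices of $X$. If $\max I<\min J$, take an edge $v_iv_{j+1}$ with $i\in I$ and $j\in J$. Then
\[
v_1\cdots v_i\,v_{j+1}\cdots v_N\,v_j\cdots v_{i+1}\,v_1
\]
is a Hamilton cycle, a contradiction.

Otherwise choose $i\in I$ and $j\in J$ with $j\le i$ and $i-j$ minimum. The cycle $C=v_1\cdots v_j\,v_N\cdots v_{i+1}\,v_1$ is not spanning, so $j<i$, and hence $I\cap J=\emptyset$. The remaining vertices form the path $Q=v_{j+1}\cdots v_i$ from $Y$ to $X$, on which only $v_i$ has its index in $I\cup J$. Thus
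\[
|V(Q)\cap Y|=|V(Q)\cap X|\le m-2\delta+1,
\]
and each end of $Q$ has at least $3\delta-m-1\ge s$ neighbors on $C$. Applying $(*)$ to these two sets of neighbors closes $Q$ into a Hamilton cycle, again a contradiction.
\end{proof}

Call a linear forest $F$ with $V(F)\subseteq V(H)$ \emph{balanced} if $e_F(X)-e_F(Y)=|X|-|Y|$. The edges of $F$ need not belong to $H$. In the plain case every linear forest is balanced.

\begin{lem}\label{lem:extend}
Let $H$ be a $k$-base. Every nonempty balanced linear forest $F$ with at most $k$ edges can be completed by edges of $H$ to a cycle with vertex set $V(H)$.
\end{lem}

\begin{proof}
Join the components of $F$ into one path by Lemma~\ref{lem:link}, and prolong it by an edge of $H$ if necessary. This gives a path $P$ with ends $x\in X$ and $y\in Y$ and with at most $2k+3(k-1)+1<5k$ vertices. Summing the degrees in $P$ over each side, we get
\[
|V(P)\cap X|-|V(P)\cap Y|=e_F(X)-e_F(Y)=|X|-|Y|.
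\]
So $H-V(P)$ has sides of equal size, and Lemma~\ref{lem:ham} applies to it. A Hamilton path of $H-V(P)$ from $N_H(y)\setminus V(P)$ to $N_H(x)\setminus V(P)$ closes $P$ into the required cycle.
\end{proof}

We come to the main lemma. It allows for a small set $S\subseteq X$ of vertices that are needed for edges outside $H$. Call a nontrivial path of $H$ \emph{$S$-admissible} if it has at most $16$ edges, starts in $X$, and contains no vertex of $S$ after its second vertex.

\begin{lem}\label{lem:constant}
Let $H\subseteq G$ be a $k$-base with $k\ge17$, and let $S\subseteq X$ with $|S|\le 2k$. Suppose that every $S$-admissible path of $H$ lies on a Hamilton cycle of $G$. Then every null weighting $w$ of $G$ can be made constant on $E(H)$ by switching at vertices of $H$.
\end{lem}

\begin{proof}
All connecting paths below come from Lemma~\ref{lem:link}, applied with $|U|\le|S|+17<5k$. Call a cycle of $H$ \emph{short} if it has length $4$, $6$ or $8$ and meets $S$ at most in the two ends of one of its edges. The first claim is the parity-switcher argument of~\cite{CNP}.

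\begin{claim}\label{cl:short}
Every short cycle has weight $0$.
\end{claim}

\begin{proof}
Write the cycle as $C=a\,p_1\cdots p_\ell\,b\,q_\ell\cdots q_1\,a$, where $\ell\le3$, $a\in X$ and $V(C)\cap S\subseteq\{a,p_1\}$. Join each $p_i$ to $q_i$ by a path $R_i$ of length $3$ or $4$, so that these paths are disjoint and have no inner vertex in $V(C)\cup S$. There are two paths from $a$ to $b$ that alternate between single edges of $C$ and the paths $R_1,\dots,R_\ell$:
\[
P=a\,p_1R_1q_1\,q_2R_2p_2\cdots b,\qquad P'=a\,q_1R_1p_1\,p_2R_2q_2\cdots b.
\]
They have the same vertex set, of size at most $8+9=17$, and their symmetric difference is $C$. The path $P$ is $S$-admissible, so it lies on a Hamilton cycle of $G$. Replacing $P$ by $P'$ gives another Hamilton cycle. Both have weight $0$, and therefore so does $C$.
\end{proof}

Fix $r\in X\setminus S$ and put $T=S\cup\{r\}$. For each $y\in Y\setminus T$, all $r$-$y$-paths of length $3$ in $H-S$ have the same weight, because any two of them form short $6$-cycles with a common third. Switch at $y$ if this weight is $1$. Now all these paths have weight $0$, for all $y\in Y\setminus T$.

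\begin{claim}
For each $x\in X$, all edges of $H$ from $x$ to $Y\setminus T$ have the same weight $c(x)$.
\end{claim}

\begin{proof}
If $x=r$, such an edge $ry$ forms a short $4$-cycle with one of the above paths, so $w(ry)=0$. If $x\ne r$, let $xy$ and $xy'$ be two such edges. Join $r$ to $y$ and to $y'$ by paths of length $3$ that avoid $S\cup\{x\}$ and share only $r$. Together with $yxy'$ they form a short $8$-cycle, so $w(xy)=w(xy')$.
\end{proof}

In the bipartite case $Y\setminus T=Y$, and switching at each $x$ with $c(x)=1$ makes $w$ zero on $H$.

In the plain case $c(x)=w(xy)=c(y)$ for every edge $xy$ of the connected graph $H-T$. So all edges of $H-T$ have the same weight $c$. Switch at each $x\in T$ with $c(x)\ne c$. Then every edge of $H$ with at most one end in $T$ has weight $c$. An edge of $H$ inside $T$ forms a short $4$-cycle with three such edges, so it has weight $c$ as well.
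\end{proof}

We now apply Lemmas~\ref{lem:extend} and~\ref{lem:constant} in the three situations that will arise.

\begin{lem}\label{lem:one}
A plain $17$-base $G$ of odd order is Hamilton-generated.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:extend}, we may apply Lemma~\ref{lem:constant} with $H=G$ and $S=\emptyset$. So every null weighting can be switched to a constant. The constant is $0$ because $G$ has a Hamilton cycle, whose length is odd.
\end{proof}

\begin{lem}\label{lem:two}
Let $G$ be a Hamilton-connected graph of odd order $n$ with $\delta(G)\ge(n-1)/2$. If $V(G)$ has a partition $V_1\cup V_2$ such that $H_1=G[V_1]$ and $H_2=G[V_2]$ are plain $17$-bases, then $G$ is Hamilton-generated.
\end{lem}

\begin{proof}
Let $w$ be a null weighting, and call the edges of $G[V_1,V_2]$ \emph{cross edges}. A Hamilton-connected graph stays connected when two vertices are deleted, so no two vertices cover all cross edges. By K\H{o}nig's theorem there are three disjoint cross edges $x_iy_i$ $(i=1,2,3)$, where $x_i\in V_1$. Note also that $H_1$ and $H_2$ are Hamilton-connected, by Lemma~\ref{lem:extend} for forests with one edge.

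Let $S=\{x_1,x_2,x_3\}$, and let $P$ be an $S$-admissible path of $H_1$. Some $x_i$ is not on $P$, and some other $x_j$ is not an inner vertex of $P$. Hence $P+x_ix_j$ is a linear forest, and Lemma~\ref{lem:extend} extends $P$ to a Hamilton $x_i$-$x_j$-path of $H_1$. A Hamilton $y_i$-$y_j$-path of $H_2$ completes this to a Hamilton cycle of $G$. The same argument works for $H_2$. By Lemma~\ref{lem:constant} we may therefore assume that $w$ is constant on each of $H_1$ and $H_2$. Let its value be $\alpha$ on the one of even order and $\beta$ on the one of odd order.

A Hamilton cycle with exactly $2j$ cross edges has $|V_i|-j$ edges in $H_i$. Any two disjoint cross edges $e,f$ are the only cross edges of some Hamilton cycle, so
\[
w(e)+w(f)=\alpha.
\]
Summing over the three pairs of edges $x_iy_i$ gives $\alpha=0$. Every cross edge is disjoint from some $x_iy_i$, so all cross edges have the same weight. After switching at every vertex of $V_1$ if necessary, this weight is $0$. A Hamilton cycle with exactly four cross edges now has weight $\beta$. If we find one, then $\beta=0$ and $w=0$, as required.

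We may assume that $|V_1|\le(n-1)/2$. Any $x_4\in V_1\setminus S$ then has a neighbor $y_4\in V_2$, and after renumbering we have $y_4\notin\{y_1,y_2\}$. Take a $y_3$-$y_4$-path $Q$ of length $0$ or $3$ in $H_2-\{y_1,y_2\}$. Lemma~\ref{lem:extend}, applied to the linear forest $Q+y_1y_3+y_4y_2$, gives a $y_1$-$y_2$-path $Q'$ of $H_2$ with vertex set $V_2\setminus V(Q)$. By the same lemma, complete $\{x_1x_2,x_3x_4\}$ to a cycle on $V_1$. Replacing $x_1x_2$ by $x_1Q'x_2$ and $x_3x_4$ by $x_3Qx_4$ yields the desired Hamilton cycle.
\end{proof}

\begin{lem}\label{lem:bip}
Let $G$ be a Hamilton-connected graph of odd order, and let $X\cup Y$ be a partition of $V(G)$ with $t=|X|-|Y|>0$. If $H=G[X,Y]$ is a bipartite $(t+16)$-base, then $G$ is Hamilton-generated.
\end{lem}

\begin{proof}
Let $w$ be a null weighting. If $L$ is a Hamilton path with both ends in $Y$, then summing its degrees over each side gives $e_L(X)-e_L(Y)=t+1$. So $G[X]$ contains a linear forest $F$ with exactly $t+1$ edges. Put $S=V(F)$.

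An $S$-admissible path $P$ of $H$ has its second vertex in $Y$, so it meets $S$ at most in its first vertex $a$. Choose $e\in F$, incident with $a$ if $a\in S$. Then $P\cup(F-e)$ is a balanced linear forest with at most $t+16$ edges, and it lies on a Hamilton cycle of $G$ by Lemma~\ref{lem:extend}. By Lemma~\ref{lem:constant}, and by switching at every vertex of $X$ if necessary, we may assume that $w$ is zero on $H$. Lemma~\ref{lem:extend} now shows that every balanced linear forest in $G$ with at most $t+2$ edges has weight $0$. We use this three times.

For each $e\in F$ the forest $F-e$ is balanced, so $w(e)=w(F)$. As $t$ is odd, it follows that $0=w(F-e)=t\,w(F)=w(F)$. Thus every edge of $F$ has weight $0$.

For each edge $e$ of $G[Y]$ the forest $F+e$ is balanced, so $w(e)=0$.

Finally, let $uv$ be an edge of $G[X]$ outside $F$. Direct each path of $F$, and delete exactly two edges, including any that leave $u$ or $v$. Adding $uv$ then gives a linear forest with $t$ edges, which is balanced. Hence $w(uv)=0$, and so $w=0$.
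\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\Main*

\begin{proof}
Write $n=2h+1$, so that $\delta(G)\ge h\ge 50000$.

\begin{case}
The plain graph $G$ is $(h-300)$-joined.
\end{case}

With $m=n$ and $s=h-300$ we have $(m+s)/3+5\cdot17<h$. So $G$ is a $17$-base, and Lemma~\ref{lem:one} applies.

\medskip
In the other cases there are sets $A$ and $B$, each of size $h-300$, that are not joined by an edge. Since $h/2-1000\ge(h+700+1300)/3+5\cdot1300$ for $h\ge 49000$, we can use the following test.
\begin{itemize}
\item[$(\dagger)$] A $1300$-joined graph with sides of size at most $h+700$ and minimum degree at least $h/2-1000$ is a $1300$-base.
\end{itemize}

\begin{case}
$A\cap B=\emptyset$.
\end{case}

The set $Z=V(G)\setminus(A\cup B)$ has $601$ vertices. Each of them has at least $(h-600)/2$ neighbors in one of $A$ and $B$; assign it to such a set. This gives a partition $V_1\cup V_2$ with $A\subseteq V_1\subseteq A\cup Z$ and $B\subseteq V_2\subseteq B\cup Z$.

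A vertex of $A$ has all its neighbors in $A\cup Z$, a set of size $h+301$, so it is adjacent to all but at most $301$ vertices of $V_1$. Hence $\delta(G[V_1])\ge h/2-300$. Moreover $G[V_1]$ is $1300$-joined, because any $1300$ vertices of $V_1$ include a vertex of $A$. The same holds for $G[V_2]$. By $(\dagger)$, Lemma~\ref{lem:two} applies.

\begin{case}
$A\cap B\ne\emptyset$.
\end{case}

A vertex of $A\cap B$ has no neighbor in $A\cup B$, so $|A\cup B|\le h+1$. Hence the independent set $A\cap B$ has a subset $I$ of size $h-601$. There are $h+602$ vertices outside $I$, and each vertex of $I$ is adjacent to all but at most $602$ of them. Let $Z$ be the set of vertices outside $I$ that have at most $|I|/2$ neighbors in $I$. Counting non-edges between $Z$ and $I$ gives $|Z|\le1204$.

Put $X=I\cup Z$ and $Y=V(G)\setminus X$. Both sets have size at most $h+603$, so their sizes differ by at most $1205$. A vertex of $Y$ has more than $|I|/2$ neighbors in $X$, and a vertex of $X$ has at least $h-|I|/2-|Z|$ neighbors in $Y$. Both bounds exceed $h/2-1000$. Moreover $G[X,Y]$ is $1300$-joined, because any $1300$ vertices of $X$ include a vertex of $I$. By $(\dagger)$, Lemma~\ref{lem:bip} applies, after exchanging the names of $X$ and $Y$ if necessary.
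\end{proof}

\section{Concluding remarks}

The proof uses the Hamilton-connectedness of $G$ only twice: to find three disjoint cross edges in Lemma~\ref{lem:two}, and to find the forest $F$ in Lemma~\ref{lem:bip}.

Hou and Yin \cite[Problem~4.1]{HY} ask whether $\delta(G)>n/2$ forces $\mathcal{C}(G)=\mathcal{C}_n(G)+\mathcal{C}_{n-1}(G)$ for large even $n$. This follows from the odd case. For each vertex $v$ we have $\delta(G-v)\ge n/2>(n-1)/2$, so $G-v$ is Hamilton-generated by Corollary~\ref{cor:Dirac}. Thus every cycle of $G$ that is not a Hamilton cycle lies in $\mathcal{C}_{n-1}(G)$.

We have not tried to optimize the constant $10^5$. An example of Heinig~\cite{Heinig} shows that some lower bound on $n$ is needed in Theorem~\ref{thm:main}.

\begin{prob}
Determine all odd $n$ for which the conclusion of Theorem~\ref{thm:main} holds.
\end{prob}

\end{document}
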